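\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rr}{\mathsf{r}}
\newcommand{\jj}{\mathsf{j}}
\newcommand{\bl}{\cdot}
\newcommand{\RB}{\mathrm{RBPD}}
\newcommand{\G}{\mathcal{G}}

\title[Reduced bumpless pipe dreams]{Reduced bumpless pipe dreams: an obstruction to local sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We disprove the conjecture of Anderson, Panova and Petrov that the reduced bumpless pipe dreams of size $n$ are connected by $2\times2$ flips. It fails for every $n\geq10$. We also show that no set of local moves can replace the flips: if arbitrary retilings of $k\times k$ squares are allowed, there are still at least $2^{\lfloor n/(18k)\rfloor^2}$ connected components. The proof uses an inflation procedure, which produces patterns that no such retiling can create or destroy, whatever surrounds them.
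\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Bumpless pipe dreams were introduced by Lam, Lee and Shimozono \cite{LLS21} to give a combinatorial formula for Schubert polynomials. They are tilings of a square grid by pipes, and they are called reduced when no two pipes cross twice. The reduced ones also describe diagonal Gr\"obner degenerations of matrix Schubert varieties, by work of Klein and Weigandt \cite{KW21}.

The number of reduced bumpless pipe dreams of a permutation $w$ is the principal specialization $\mathfrak{S}_w(1,\ldots,1)$ of its Schubert polynomial. Stanley \cite{Sta17} asked how large this number can be, and what the permutations making it large look like. Morales, Pak and Panova \cite{MPP19} answered this within the class of layered permutations. For Grothendieck polynomials, where pipes may cross repeatedly, the analogous problem was treated by Morales, Panova, Petrov and Yeliussizov \cite{MPPY24}.

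A natural approach to Stanley's question is to study a uniformly random reduced bumpless pipe dream, and so to look for a Markov chain that samples one. Without reducedness there is a standard choice. Bumpless pipe dreams correspond to alternating sign matrices \cite{Wei21}, and these are connected by changing their height function at one point at a time \cite{EKLP92}. Such a change retiles a $2\times2$ square and is called a \emph{flip}.

Anderson, Panova and Petrov \cite{APP26} studied the sampling problem in the reduced case.
\begin{enumerate}
\item[(a)] They conjectured that any two reduced bumpless pipe dreams of size $n$ are joined by a sequence of flips passing only through reduced ones \cite[Conjecture 4.2]{APP26}. The permutation may change along the way.
\item[(b)] They proved connectivity when the flips are supplemented by the droops and undroops of \cite{LLS21}, see \cite[Theorem 5.4]{APP26}. These moves are not local, since a droop acts on a rectangle of arbitrary size.
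\end{enumerate}

\subsection{Main results}
We show that the conjecture is false, and that the non-local moves in (b) cannot be traded for local moves of any kind.

Let $\RB_n$ be the set of reduced bumpless pipe dreams of size $n$. Let $\G_{n,k}$ be the graph on $\RB_n$ in which two elements are adjacent when they agree outside some $k\times k$ square. The conjecture asserts that $\G_{n,2}$ is connected.

\begin{theorem}[Theorem \ref{Thm:Main}]\label{Thm:Intro1}
The graph $\G_{10,2}$ has an isolated vertex, and $\G_{n,2}$ is disconnected for every $n\geq10$. For all $2\leq k\leq n$, the graph $\G_{n,k}$ has at least $2^{\lfloor n/(18k)\rfloor^2}$ connected components.
\end{theorem}

Since $|\RB_n|\leq2^{n^2}$, the number of components is $2^{\Theta(n^2)}$ for every fixed $k\geq 2$. Moreover, for $n\geq36$, every irreducible Markov chain on $\RB_n$ has a transition that does not fit in a square of side $\lfloor n/18\rfloor$.

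The lower bound comes from finite patterns that are preserved in every reduced environment. We call a piece of a pipe dream with arbitrary boundary conditions a \emph{tangle}. It is \emph{$k$-frozen} if no retiling of a $k\times k$ square that preserves reducedness can alter an occurrence of it. From a square tangle $T$ we build its \emph{inflation} $T^{[k]}$ by inserting $k-1$ straight pipes along every grid line. We call $T$ \emph{taut} if it satisfies four elementary conditions, which do not involve $k$ (Definition \ref{Def:Taut}).

\begin{theorem}[Theorem \ref{Thm:Frozen}]\label{Thm:Intro2}
If $T$ is taut, then $T^{[k]}$ is $k$-frozen for every $k\geq2$.
\end{theorem}

A retiling reconnects some pipes, and we must show that two of the resulting pipes cross twice. Three mechanisms do this.
\begin{enumerate}
\item[(a)] Near an elbow, a second crossing is found beside an adjacent elbow of the same pipe.
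\item[(b)] Near a blank tile, one of the reconnected pipes crosses twice a pipe that passes around that tile.
\item[(c)] On the boundary of the pattern, where nothing is known about the environment, an extremal changed tile gives a double crossing inside the pattern.
\end{enumerate}
Tautness leaves enough freedom for a quadratic number of independent binary choices, and this gives the count in Theorem \ref{Thm:Intro1}. The proofs are self-contained and use no computer calculation.

\subsection{Organisation of the paper}
Section \ref{Sec:Prelim} introduces tangles and shows how to complete them to pipe dreams. In Section \ref{Sec:Graphs} we state the main theorem and give the counterexample of size $10$. Theorem \ref{Thm:Intro2} is proved in Section \ref{Sec:Inflation}. In Section \ref{Sec:Family} we construct many taut tangles and deduce the lower bound.

\section{Preliminaries: bumpless pipe dreams}\label{Sec:Prelim}

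Cells of a grid have matrix coordinates: $(i,j)$ lies in the $i$-th row from the north and the $j$-th column from the west.

\subsection{Tangles}\label{Sec:Tangles}
Each edge of a cell is either \emph{occupied} or \emph{empty}. We use six tiles, listed here with their occupied edges:
\[
\begin{array}{c|c|c|c|c|c}
\text{blank}&\text{horizontal}&\text{vertical}&\text{cross}&\rr\text{-elbow}&\jj\text{-elbow}\\ \hline
\bl&-&|&+&\rr&\jj\\
\text{none}&\mathrm{W,E}&\mathrm{S,N}&\text{all}&\mathrm{S,E}&\mathrm{W,N}
\end{array}
\]
Horizontal and vertical tiles are called \emph{straight}.

A \emph{tangle} on a rectangle is a tiling in which neighbouring tiles agree on their common edge. Its occupied edges form paths, the \emph{pipes}, which go straight through crosses. We direct pipes towards the north and the east. A pipe thus enters the rectangle through the west or south side, and leaves through the north or east side. Along a pipe the two kinds of elbows alternate.

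The empty edges also form paths, which we call \emph{gaps}. A gap passes through a straight tile at right angles to the pipe. It joins W to N in an $\rr$-elbow, and S to E in a $\jj$-elbow. In a blank tile two gaps go straight through each other. (This is the usual arrow reversal in the six-vertex model.) Like a pipe, a gap moves north and east, begins on the west or south side, and ends on the north or east side. A tangle is determined by its pipes, and also by its gaps.

\begin{definition}
A tangle is \emph{reduced} if any two pipes cross at most once. A \emph{bumpless pipe dream} of size $n$ is a tangle on the $n\times n$ square whose south and east sides are entirely occupied, and whose west and north sides are entirely empty. Its \emph{permutation} is the matching of rows with columns given by the pipes. The set of reduced bumpless pipe dreams of size $n$ is denoted by $\RB_n$.
\end{definition}

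At most two tiles have prescribed west and south edges. Filling the square from the south-west therefore shows that $|\RB_n|\leq2^{n^2}$.

We will use two symmetries of tangles. The \emph{half-turn} exchanges $\rr$ and $\jj$. The \emph{transposition} $(i,j)\mapsto(j,i)$ exchanges the two straight tiles. Both preserve reducedness.

\subsection{Completing a tangle}

\begin{lemma}\label{Lem:Completion}
Let $P$ be a reduced tangle on an $N\times N$ square, with $p$ occupied edges on the west side and $e$ empty edges on the east side. For every $n\geq N+p+e$, the tangle $P$ extends to an element of $\RB_n$. The position of $P$ and the tiles outside $P$ can be chosen to depend only on $n$ and on the boundary edges of $P$.
\end{lemma}

\begin{proof}
Let $p'$ be the number of occupied edges on the north side, and $e'$ the number of empty edges on the south side. Counting pipes gives $p+N-e'=p'+N-e$, so $p+e=p'+e'$. We add $p$ columns on the west, $e$ columns on the east, $p'$ rows on the north and $e'$ rows on the south. The result is a square of side $n_0=N+p+e$. We fill it as follows, always counting from west to east and from north to south.
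\begin{enumerate}
\item The $m$-th pipe entering $P$ from the west is extended backwards. It comes up the $m$-th new western column and turns east in its own row.
\item The $m$-th pipe leaving $P$ to the north continues to the $m$-th new northern row and turns east.
\item Pipes entering from the south or leaving to the east are prolonged straight to the boundary.
\item For the $m$-th empty edge on the south side, a new pipe comes up its column and turns east in the $m$-th new southern row.
\item For the $m$-th empty edge on the east side, a new pipe comes up the $m$-th new eastern column and turns east in the row of that edge.
\end{enumerate}
This is a bumpless pipe dream. Within each of the families (1), (2), (4) and (5), the paths are nested and disjoint. A pipe from (4) crosses only southern prolongations from (3) and pipes from (5), each at most once. A pipe from (5) crosses only eastern prolongations from (3) and pipes from (4), each at most once. There are no other new crossings, so the result is reduced.

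For $n>n_0$, prolong all pipes straight to the south and to the east. For each $n_0<m\leq n$, add a pipe with a single elbow at $(m,m)$. This creates no crossing.
\end{proof}

\section{Graphs of local moves}\label{Sec:Graphs}

\begin{definition}
Two tangles on the same rectangle differ by a \emph{$k$-move} if there is a $k\times k$ square $W$ in the rectangle, the \emph{window}, such that they agree outside $W$ and on the boundary edges of $W$. The graph $\G_{n,k}$ has vertex set $\RB_n$, and two distinct vertices are adjacent when they differ by a $k$-move.
\end{definition}

For bumpless pipe dreams, agreement on the boundary edges of $W$ follows from agreement outside $W$. In particular every flip is a $2$-move.

\begin{theorem}\label{Thm:Main}
\begin{enumerate}
\item The graph $\G_{10,2}$ has an isolated vertex, and $\G_{n,2}$ is disconnected for every $n\geq10$.
\item Let $2\leq k\leq n$. There is a permutation whose reduced bumpless pipe dreams meet at least $2^{\lfloor n/(18k)\rfloor^2}$ connected components of $\G_{n,k}$.
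\end{enumerate}
\end{theorem}

Part (1) is proved in this section. Part (2) is independent of it, and is proved in Section \ref{Sec:Family} using the results of Section \ref{Sec:Inflation}.

\subsection{Flips}

\begin{lemma}\label{Lem:Flip}
If a $2\times2$ window admits a non-trivial $2$-move, then one of the following holds:
\begin{enumerate}
\item[(i)] its north-west tile is $\rr$ or a cross, and its south-east tile is $\rr$ or blank;
\item[(ii)] its north-west tile is $\jj$ or blank, and its south-east tile is $\jj$ or a cross.
\end{enumerate}
The move is unique, and it changes the state of all four inner edges.
\end{lemma}

\begin{proof}
Every tile has as many occupied edges among W, S as among N, E. Apply this to the four cells, whose outer edges are fixed. The two inner edges of the north-west cell must change in the same way, and the two inner edges of the south-east cell must change in the opposite way. Hence, before a non-trivial move, one of these pairs is occupied and the other is empty. These are the two listed cases.
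\end{proof}

\subsection{An isolated pipe dream}
Let $D$ be the following bumpless pipe dream of size $10$:
\[
\begin{array}{r|cccccccccc}
 &1&2&3&4&5&6&7&8&9&10\\ \hline
1&\bl&\bl&\bl&\bl&\bl&\bl&\bl&\rr&-&-\\
2&\bl&\bl&\bl&\bl&\bl&\bl&\bl&|&\rr&-\\
3&\bl&\bl&\bl&\bl&\rr&-&-&+&+&-\\
4&\bl&\bl&\bl&\bl&|&\rr&-&+&+&-\\
5&\bl&\bl&\rr&-&+&+&-&+&+&-\\
6&\bl&\bl&|&\rr&+&\jj&\rr&+&\jj&\rr\\
7&\bl&\bl&|&|&|&\rr&+&+&-&+\\
8&\rr&-&+&+&+&+&+&+&-&+\\
9&|&\rr&+&+&+&\jj&|&|&\rr&+\\
10&|&|&|&|&|&\rr&+&+&+&+
\end{array}
\]
It is invariant under transposition. We name each pipe by the column in which it starts. The seven pipes $1,2,3,4,5,7,8$ cross pairwise exactly once, which accounts for $21$ of the $28$ crosses. At the remaining seven, pipe $6$ crosses $7,8,9,10$, and pipe $10$ crosses $1,2,9$. Hence $D$ is reduced.

\begin{proposition}\label{Prop:Ten}
Let $n\geq10$, and let $B,B'\in\RB_n$ differ by a $2$-move. If the north-west $10\times10$ block of $B$ is $D$, then so is that of $B'$.
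\end{proposition}

\begin{proof}
We may assume that $B'\neq B$. We show that the window cannot meet the block. A window is named by its north-west cell.

Suppose first that the window lies in the block. Inspecting the north-west neighbours of the $\rr$-elbows and blanks, we find that the windows of type (i) in Lemma \ref{Lem:Flip} are
\[
(1,8),\ (3,5),\ (5,6),\ (5,9),\ (8,8)
\]
and their transposes. Inspecting the south-east neighbours of the $\jj$-elbows and blanks, we find that those of type (ii) are
\[
(2,7),\ (4,4),\ (6,6),\ (6,9)
\]
and their transposes. By symmetry it is enough to treat the nine displayed windows. For each of them the table gives the new tiles, and two pipes that cross twice after the move.
\[
\begin{array}{c|cccc|c|c}
\text{window}&\mathrm{NW}&\mathrm{NE}&\mathrm{SW}&\mathrm{SE}&\text{pipes}&\text{crossings}\\ \hline
(1,8)&\bl&\rr&\rr&+&7,8&(6,8),\ (2,9)\\
(3,5)&\bl&\rr&\rr&+&4,5&(6,5),\ (4,6)\\
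(5,6)&\jj&\rr&-&+&4,7&(6,7),\ (5,9)\\
(5,9)&\jj&\rr&-&+&3,4&(5,6),\ (4,9)\\
(8,8)&\jj&\rr&\rr&+&1,2&(8,6),\ (7,8)\\
(2,7)&\rr&\jj&\jj&\rr&7,8&(6,8),\ (3,9)\\
(4,4)&\rr&\jj&\jj&\rr&4,5&(6,5),\ (5,6)\\
(6,6)&+&-&|&\rr&2,4&(9,4),\ (6,6)\\
(6,9)&+&-&\jj&\rr&2,7&(7,7),\ (6,9)
\end{array}
\]
Each line contradicts the reducedness of $B'$.

Now suppose that the window meets the block without lying in it. By symmetry we may assume that it is $(10,j)$ with $j\leq10$. Lemma \ref{Lem:Flip} forces $j\geq6$ and type (i). In type (i) the south edge of the north-east cell is empty. This excludes $6\leq j\leq9$, since $(10,j+1)$ is then a cross. For $j=10$ the move turns $(10,10)$ into a $\jj$-elbow, and pipes $6$ and $9$ then cross at both $(10,9)$ and $(9,10)$. This is again a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{Thm:Main} (1)}
For $n=10$, Proposition \ref{Prop:Ten} says that $D$ is isolated. For $n\geq10$, extend $D$ to an element of $\RB_n$ as in the last step of the proof of Lemma \ref{Lem:Completion}. By Proposition \ref{Prop:Ten}, every element of its component has north-west block $D$. This component therefore misses the pipe dream of the identity permutation, which has no crosses. \qed

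\section{Inflations and frozen tangles}\label{Sec:Inflation}

In this section $k\geq2$ and $t\geq2$ are fixed, and $T$ is a tangle on the $t\times t$ square. Its horizontal grid lines are numbered $0,\ldots,t$ from north to south, and its vertical grid lines $0,\ldots,t$ from west to east. The cell $(i,j)$ is thus bounded by the horizontal lines $i-1,i$ and the vertical lines $j-1,j$. A pipe \emph{meets} a grid line if it uses an edge lying on that line. This includes the boundary lines through which it enters and leaves.

\subsection{Inflation}
Let $Q$ be the square of side $N=(t+1)k-1$. Its rows and columns with index divisible by $k$ are called \emph{tracks}, and the cells $(ik,jk)$ are called \emph{junctions}. The other rows form $t+1$ horizontal \emph{bands} of $k-1$ consecutive rows each, numbered $0,\ldots,t$ like the grid lines of $T$. Vertical bands are defined in the same way.

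\begin{definition}
The \emph{inflation} $T^{[k]}$ is the tangle on $Q$ with the following pipes.
\begin{enumerate}
\item The pipes of $T$, stretched along the tracks so that the junction $(ik,jk)$ carries the tile of $T$ at $(i,j)$. We call them \emph{stretched pipes}.
\item One straight pipe along each row and each column that is not a track. We call these \emph{threads}.
\end{enumerate}
\end{definition}

Every tile of $T^{[k]}$ away from the junctions is a cross or is straight, and all gaps run along tracks. A stretched pipe crosses a thread exactly once if the original pipe meets the grid line corresponding to the band of that thread, and otherwise does not cross it. In particular $T^{[k]}$ is reduced whenever $T$ is.

\subsection{Taut tangles}
We say that a pipe of $T$ \emph{spans} a cell if it meets all four grid lines bounding that cell. It need not pass through the cell.

\begin{definition}\label{Def:Taut}
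The tangle $T$ is \emph{taut} if
\begin{enumerate}
\item[(T1)] it is reduced;
\item[(T2)] no pipe has exactly one elbow;
\item[(T3)] the cells $(t,1)$ and $(1,t)$ are crosses;
\item[(T4)] every other cell is spanned by some pipe.
\end{enumerate}
\end{definition}

The half-turn and the transposition preserve tautness and commute with inflation.

\begin{definition}
A reduced tangle $P$ is \emph{$k$-frozen} if the following holds. Whenever two reduced tangles $U,U'$ differ by a $k$-move, and the restriction of $U$ to some rectangle is $P$, the restriction of $U'$ to that rectangle is also $P$.
\end{definition}

\begin{theorem}\label{Thm:Frozen}
If $T$ is taut, then $T^{[k]}$ is $k$-frozen.
\end{theorem}

For the rest of the section, $T$ is taut, $U$ and $U'$ are reduced tangles differing by a $k$-move with window $W$, and $U|_Q=T^{[k]}$. Coordinates are taken relative to $Q$. We have to show that $U'|_Q=U|_Q$.

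\subsection{Windows in the interior}
Assume that $W\subseteq Q$. Then $W$ meets exactly one track in each direction, so it contains exactly one junction $x$. The gaps of $U|_W$ are the empty edges of $x$, prolonged along the tracks to the boundary of $W$. We distinguish three cases according to the tile of $U$ at $x$.

\begin{lemma}\label{Lem:Straight}
If $x$ is a cross or is straight, then $U'=U$.
\end{lemma}

\begin{proof}
If $x$ is a cross, no boundary edge of $W$ is empty, so $U'|_W$ has no gap. If $x$ is straight, exactly two boundary edges are empty, and they lie at opposite ends of one row or one column. The only gap of $U'|_W$ joins them. It moves only north and east, so it is straight. In both cases $U'|_W$ and $U|_W$ have the same gaps.
\end{proof}

\begin{lemma}\label{Lem:Elbow}
If $x$ is an elbow, then $U'=U$.
\end{lemma}

\begin{proof}
After a half-turn we may assume that $x=(i,j)$ is an $\rr$-elbow. Let $c$ be the stretched pipe through it. The empty boundary edges of $W$ are the western one in row $i$ and the northern one in column $j$. So $U'|_W$ has exactly one gap. This gap joins these two edges and stays weakly north-west of $x$. Every cell of $W$ not on it is a cross of $U'$.

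If the gap passes through $x$, it is the gap of $U|_W$, and we are done. Otherwise it leaves row $i$ at a cell $(i,j')$ with $j'<j$, and it reaches column $j$ at a cell $(i',j)$ with $i'<i$. Both cells are $\rr$-elbows of $U'$. Let $v$ be the thread of $U$ in column $j'$, and let $h$ be the thread of $U$ in row $i'$. Then $U'$ contains the following two pipes.
\begin{enumerate}
\item[-] The pipe $p$ follows $v$ up to $(i,j')$, goes east to $x$, and then follows $c$.
\item[-] The pipe $q$ follows $c$ up to $x$, goes north to $(i',j)$, and then follows $h$.
\end{enumerate}
They cross at $x$. By (T2), the pipe $c$ has a $\jj$-elbow $y$ in $Q$ which is either the last elbow before $x$ or the first one after $x$. As $y$ is a junction, it lies outside $W$.

In the first case $y$ lies in column $j$, south of $W$. Just before reaching $y$, the pipe $c$ traverses the vertical band immediately west of column $j$. This band contains $v$, so $q$ crosses $p$ south of $W$.

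In the second case $y$ lies in row $i$, east of $W$. Just after $y$, the pipe $c$ traverses the horizontal band immediately north of row $i$. This band contains $h$, so $p$ crosses $q$ east of $W$.

Both cases contradict the reducedness of $U'$.
\end{proof}

\begin{lemma}\label{Lem:Blank}
If $x$ is blank, then $U'=U$.
\end{lemma}

\begin{proof}
All pipes of $U$ meeting $W$ are threads. In particular, the occupied edges on the west and east sides of $W$ lie in the same rows, and those on the south and north sides lie in the same columns. Hence $U'|_W$ has as many pipes from the west side to the north side as from the south side to the east side.

Suppose that there are none. Then each pipe entering from the west leaves to the east, in the same row or a more northern one. The set of entry rows equals the set of exit rows, so all these pipes are straight. The same holds for the pipes entering from the south, and $U'=U$.

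Suppose instead that there are pipes of both kinds. By (T3), the cell of $T$ corresponding to $x$ is neither $(t,1)$ nor $(1,t)$, so by (T4) some pipe spans it. The corresponding stretched pipe $c$ crosses every thread that meets $W$. It avoids $W$, so it is unchanged in $U'$.

Assume that $c$ passes through a row of $W$ to the west of $W$. Its cells in the columns of $W$ come later, so they lie north of $W$. All its cells in the rows of $W$ come before those, so they lie west of $W$. Thus $c$ crosses every horizontal thread through $W$ before that thread enters $W$, and every vertical one after it leaves $W$. A pipe of $U'$ that enters $W$ from the west and leaves to the north therefore crosses $c$ twice.

Otherwise all cells of $c$ in the rows of $W$ lie east of $W$. Its cells in the columns of $W$ come earlier, so they lie south of $W$. A pipe of $U'$ that enters $W$ from the south and leaves to the east then crosses $c$ twice. Both cases contradict the reducedness of $U'$.
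\end{proof}

\subsection{Windows on the boundary}

\begin{lemma}\label{Lem:Boundary}
If $W\not\subseteq Q$, then $U'|_Q=U|_Q$.
\end{lemma}

\begin{proof}
We may assume that the rectangle $R=W\cap Q$ is non-empty. Since $N>k$, the window extends beyond one side of $Q$ or beyond two adjacent sides. Whenever it extends beyond a side, $R$ lies in the band along that side. So $R$ contains no junction, and every tile of $U|_R$ is a cross or is straight. If $W$ does not extend beyond a given side of $Q$, then the corresponding side of $R$ lies on the boundary of $W$, and $U$ and $U'$ agree on it.

Suppose that $W$ extends beyond both the west and the south sides. Then $U|_R$ consists of crosses, so the north and east sides of $R$ are entirely occupied, in $U'$ as well as in $U$. No gap of $U'|_R$ can end, so there is none, and $U'|_R=U|_R$. The half-turn gives the case of the north and east sides.

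In the remaining cases we may assume, after a half-turn and a transposition if necessary, that $W$ extends beyond the west side of $Q$, possibly beyond the north side, and beyond no other side. Suppose that $U$ and $U'$ differ on $R$. Among the cells of $R$ where they differ, choose $x=(i,j)$ with $i+j$ maximal. Then
\begin{equation}\label{Eq:Unchanged}
\text{every cell of $Q$ weakly south-east of $x$, other than $x$, is unchanged.}
\end{equation}
The south and east sides of $R$ are unchanged too, and hence so are the south and east edges of $x$. A straight tile is determined by these two edges. It follows that $x$ is a cross in $U$ and an $\rr$-elbow in $U'$. Since $x$ lies in the vertical band $0$, the vertical pipe of $U$ through $x$ is a thread $v$.

We claim that $x$ lies in a horizontal band $I$ with $I<t$. If $W$ extends beyond the north side, this holds with $I=0$. Otherwise, follow the gap of $U'|_R$ that leaves $x$ through its north edge. It ends on the north or east side of $R$, at an edge that is also empty in $U$. The north side of $R$ is entirely occupied by threads. So the gap ends on the east side, in a track row $Ik$ strictly north of $x$, and the west edge of the cell $(I,1)$ of $T$ is empty. By (T3), $I\neq t$. Both $i$ and $Ik$ are rows of $W$, so $Ik<i<(I+1)k$. This proves the claim.

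The horizontal pipe of $U$ through $x$ is therefore a thread $h$ of band $I$. The horizontal line $I$ and the vertical line $0$ both bound the cell $(\max(I,1),1)$ of $T$, which is neither $(t,1)$ nor $(1,t)$. By (T4), some stretched pipe $c$ crosses both $v$ and $h$.

It crosses $h$ in a track column, hence east of $x$. Its crossing with $v$ comes earlier and lies in a track row, hence south of $x$. Between these crossings, $c$ stays weakly south-east of $x$ and avoids $x$. By \eqref{Eq:Unchanged}, this part of $c$ persists in $U'$, as do the part of $v$ south of $x$ and the part of $h$ east of $x$. In $U'$ these last two parts are joined by the elbow at $x$. The resulting pipe crosses that part of $c$ twice, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{Thm:Frozen}}
The tangle $T^{[k]}$ is reduced by (T1). Lemmas \ref{Lem:Straight}, \ref{Lem:Elbow} and \ref{Lem:Blank} cover all windows contained in $Q$, and Lemma \ref{Lem:Boundary} covers all others. \qed

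\section{A family of taut tangles}\label{Sec:Family}

Fix $M\geq1$ and put $t=4M+4$. We define a family $\mathcal{T}_M$ of tangles on the $t\times t$ square. Each of them contains the following four pipes, described by their entry, their successive elbows and their exit:
\[
\begin{array}{c|l|l|l}
&\text{entry}&\text{elbows}&\text{exit}\\ \hline
a&\text{W, row }t&(t,2),(t-3,2),(t-3,t-1),(1,t-1)&\text{E, row }1\\
b&\text{S, col.\ }1&(t-4,1),(t-4,t-2)&\text{N, col.\ }t-2\\
c&\text{S, col.\ }3&(t-2,3),(t-2,t)&\text{N, col.\ }t\\
d&\text{S, col.\ }t-1&(t,t-1),(t,t),(t-1,t)&\text{E, row }t-1
\end{array}
\]
In addition there is a pipe $\ell_s$ for each $s\in\{1,3,\ldots,2M-1\}$. It enters from the west in row $2s+1$, visits in order the cells
\[
y_m=(2s-2m+1,\,2m+1),\qquad m=0,1,\ldots,s,
\]
and leaves to the north in column $2s+1$. From $y_{m-1}$ to $y_m$ it takes either the steps NNEE or the steps NENE, chosen freely for each $m$. All remaining cells are blank.

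\begin{example}
For $M=1$, the choice NNEE gives the tangle
\[
\begin{array}{cccccccc}
\rr&-&\jj&\bl&\bl&|&\rr&+\\
|&\bl&\bl&\bl&\bl&|&|&|\\
\jj&\bl&\bl&\bl&\bl&|&|&|\\
\rr&-&-&-&-&\jj&|&|\\
|&\rr&-&-&-&-&\jj&|\\
|&|&\rr&-&-&-&-&\jj\\
|&|&|&\bl&\bl&\bl&\bl&\rr\\
+&\jj&|&\bl&\bl&\bl&\rr&\jj
\end{array}
\]
\end{example}

\begin{proposition}\label{Prop:Family}
The family $\mathcal{T}_M$ consists of $2^{M^2}$ taut tangles. They have the same occupied boundary edges, and their pipes join these edges in the same way.
\end{proposition}

\begin{proof}
Every cell $(i,j)$ of $\ell_s$ satisfies
\[
2s\leq i+j\leq2s+2,\qquad i,j\leq2s+1\leq t-5.
\]
The first condition shows that the pipes $\ell_s$ are pairwise disjoint. The second shows that they avoid $a,b,c,d$, every cell of which has $i\geq t-4$ or $j\geq t-2$. Among these four pipes, the only common cells are $(t,1)$, where $a$ crosses $b$, and $(1,t)$, where $a$ crosses $c$. So every choice gives a tangle, and it satisfies (T1) and (T3).

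Each of $a,b,c,d$ has at least two elbows, and $\ell_s$ has elbows at $y_0$ and $y_s$. This gives (T2).

For (T4), the pipe $a$ meets all vertical lines and the horizontal lines $1,\ldots,t-1$, so it spans every cell in rows $2,\ldots,t-1$. The pipes $b$ and $c$ meet all horizontal lines. They meet the vertical lines $1,\ldots,t-3$ and $3,\ldots,t-1$ respectively. Since $t\geq8$, every cell in columns $2,\ldots,t-1$ is spanned by one of them. Only the four corner cells remain. Of these, $(1,1)$ is spanned by $\ell_1$ and $(t,t)$ by $d$, and the other two are exempt.

There are $1+3+\cdots+(2M-1)=M^2$ binary choices. Different choices give different tangles, and no choice affects the endpoints of a pipe.
\end{proof}

\subsection*{Proof of Theorem \ref{Thm:Main} (2)}
Put $M=\lfloor n/(18k)\rfloor$. We may assume that $M\geq1$. For $T\in\mathcal{T}_M$, the inflation $T^{[k]}$ is a reduced tangle of side $N=(4M+5)k-1$. On its west side the occupied edges belong to the $N-t$ horizontal threads, to $a$, and to the $M$ pipes $\ell_s$. On its east side every track is empty except those used by $a$ and $d$. In the notation of Lemma \ref{Lem:Completion}, we thus have $p=N-t+M+1$ and $e=t-2$. Hence
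\[
N+p+e=2N+M-1=(8M+10)k+M-3\leq18Mk\leq n.
\]
Lemma \ref{Lem:Completion} extends $T^{[k]}$ to some $B_T\in\RB_n$. By Proposition \ref{Prop:Family}, the square $Q$ occupied by $T^{[k]}$, the tiles outside $Q$, and the permutation of $B_T$ are all independent of $T$.

By Proposition \ref{Prop:Family} and Theorem \ref{Thm:Frozen}, every element of the component of $B_T$ in $\G_{n,k}$ restricts to $T^{[k]}$ on $Q$. The tangle $T$ can be read from the junctions of $T^{[k]}$. So the $2^{M^2}$ pipe dreams $B_T$ lie in pairwise different components. \qed

\begin{remark}
We have not determined whether $10$ is the least $n$ for which $\G_{n,2}$ is disconnected. Theorem \ref{Thm:Main} also does not estimate the sizes of the components. By Theorem \ref{Thm:Frozen}, no pipe dream in the component of the identity in $\G_{n,k}$ contains $T^{[k]}$ for a taut $T$. To prove that this component is a vanishing fraction of $\RB_n$, it would therefore suffice to show that almost every reduced bumpless pipe dream contains such a pattern.
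\end{remark}

\end{document}
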